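\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm(\roman*),itemsep=0pt}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{mainrem}[mainthm]{Remark}
\newtheorem*{notation*}{Notation}

\title{Derangements of vertex-transitive graphs of valency five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
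\maketitle

\begin{abstract}
The Polycirculant Conjecture predicted that every finite vertex-transitive digraph has a fixed-point-free automorphism of prime order. Freedman and Lee recently disproved it and asked for the least valency of a counterexample. The smallest undecided cases are graphs of valency $5$, digraphs of out-valency $4$ and arc-transitive graphs of valency $9$. In all three cases we prove that there is a fixed-point-free automorphism whose order is a prime or $4$, and that the order can be taken to be prime if there is no subgraph $K_{3,3}$. We also show that the automorphism group of a counterexample of valency $5$ would be an elementary abelian $3$-group extended by a $2$-group. We do not rule out this last configuration, so the three cases are reduced but not fully settled.
\end{abstract}

\section{Introduction}

A permutation with no fixed points is called a \emph{derangement}. Fein, Kantor and Schacher \cite{FKS} proved that a transitive group on a finite set with at least two points contains a derangement of prime-power order. It need not contain one of prime order, as $\mathrm{M}_{11}$ on $12$ points shows, and in that case the group is called \emph{elusive}. In 1981, Maru\v{s}i\v{c} \cite{Mar} asked whether the full automorphism group of a vertex-transitive digraph can be elusive. Equivalently, he asked whether every such digraph has a nontrivial automorphism whose cycles all have the same length. The assertion that it does, in the more general form due to Klin, became known as the Polycirculant Conjecture (see \cite{CGJ}).

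The conjecture is true in small valency. Maru\v{s}i\v{c} and Scapellato \cite{MS} proved it for cubic graphs, Dobson, Malni\v{c}, Maru\v{s}i\v{c} and Nowitz \cite{DMMN} for graphs of valency $4$, and Giudici, Morgan, Poto\v{c}nik and Verret \cite{GMPV} for digraphs of out-valency at most $3$. For arc-transitive graphs, it holds when the valency is a prime \cite{GX}, twice a prime \cite{GV} or $8$ \cite{Ver}.

In general, however, it is false. In 2026, Freedman and Lee \cite{FL} constructed vertex-transitive graphs on $16464$ vertices with elusive automorphism groups, and they asked for the smallest valency, or out-valency, of a counterexample \cite[Problem~1.8(6)]{FL}. The first cases not covered by the results above are those in which $\Gamma$ is
\begin{enumerate}[(a)]
\item a vertex-transitive graph of valency $5$
\item a vertex-transitive digraph of out-valency $4$
\item an arc-transitive graph of valency $9$.
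\end{enumerate}
Our first theorem shows that the conjecture holds in these cases if one further order is allowed.

\begin{mainthm}\label{thm:four}
Let $\Gamma$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}. Then $\Aut(\Gamma)$ contains a derangement whose order is a prime or $4$.
\end{mainthm}

Our second theorem describes the only situation in which order $4$ could be needed. We say that a digraph \emph{contains $K_{3,3}$} if it has two disjoint sets of three vertices with an arc from each vertex of the first to each vertex of the second.

\begin{mainthm}\label{thm:structure}
Let $\Gamma$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}, and assume that $\Aut(\Gamma)$ is elusive. Then
\begin{enumerate}
\item $\Gamma$ contains $K_{3,3}$
\item $\Aut(\Gamma)=V{:}H$, where $V$ is an elementary abelian $3$-group and $H$ is a $\{2,3\}$-group with an elementary abelian normal $2$-subgroup $Q$ such that $C_V(Q)=1$
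\item $H$ is a $2$-group in cases {\rm(a)} and {\rm(b)}.
\end{enumerate}
\end{mainthm}

Part~(i) has the following immediate consequence.

\begin{maincor}\label{cor:free}
If $\Gamma$ is as in {\rm(a)}, {\rm(b)} or {\rm(c)} and does not contain $K_{3,3}$, then $\Aut(\Gamma)$ contains a derangement of prime order.
\end{maincor}

In valency $5$ we can also restrict the number of vertices.

\begin{mainthm}\label{thm:order}
A vertex-transitive graph of valency $5$ with an elusive automorphism group has $2^a3^b$ vertices, where $b\geq3$ and $2^{a-2}>3^b$. In particular, it has at least $3456$ vertices.
\end{mainthm}

\begin{mainrem}\label{rem:open}
These results fall short of a full answer to the question of Freedman and Lee. We have not shown that the words ``or $4$'' can be deleted from Theorem~\ref{thm:four}, and we know of no digraph for which they are needed. In cases (a) and (b), what remains is a question about a $2$-group $H$ acting on a vector space $V$ over $\F_3$. We dispose of the case $|Q|=2$ for graphs of valency $5$ in Section~\ref{s:order}, but that argument does not extend to larger $Q$.
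\end{mainrem}

\begin{mainrem}\label{rem:credit}
As in \cite{DMMN,GV,Ver}, we study the quotient of $\Gamma$ by an abelian normal subgroup. The case where this quotient is a cycle goes back to Praeger and Xu \cite{PX}. We need a version in which the normal subgroup defining the cycle may be nonabelian (Proposition~\ref{prop:cycle}), and we prove it by an argument with sequences of shortest span, of the kind used for trellises in coding theory \cite{For}. Proposition~\ref{prop:zeros} is a statement about cyclically covering subspaces, a notion studied by Cameron, Ellis and Raynaud \cite{CER}.
\end{mainrem}

We now describe the proofs. Suppose that $G=\Aut(\Gamma)$ is elusive. Then $G$ is a soluble $\{2,3\}$-group, and a minimal normal $p$-subgroup $N$ is the union of its vertex stabilisers. The main step is to examine a second covering, that of a minimal normal subgroup $E/O_p(G)$ of $G/O_p(G)$. In valency $5$, if $E$ moves neighbours of a vertex that $N$ does not, then $\Gamma/E$ is a cycle. The two coverings are then incompatible: either $E/O_p(G)$ contains a derangement, or we can assemble one from elements of $N$. It follows that $p=3$ and that some involution fixes every $N$-orbit. The Frattini argument then splits $G$, and the derangement of order $4$ is found in the complement. Sections~\ref{s:prelims} and~\ref{s:split} supply the tools, Theorems~\ref{thm:four} and~\ref{thm:structure} are proved in Section~\ref{s:proofs}, and Theorem~\ref{thm:order} in Section~\ref{s:order}.

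\begin{notation*}
Digraphs are finite and have no loops or multiple arcs, and a graph is a digraph with a symmetric arc set. Two vertices are \emph{adjacent} if they are joined by an arc in either direction, and $\Gamma(v)$ is the set of out-neighbours of $v$. For $X\leq\Aut(\Gamma)$, we write $X_{uv}=X_u\cap X_v$, and $X_v^{\Gamma(v)}$ is the group induced on $\Gamma(v)$ by $X_v$. The vertices of the graph $\Gamma/X$ are the $X$-orbits, and two distinct orbits are joined if they contain adjacent vertices.
\end{notation*}

\section{Preliminaries}\label{s:prelims}

The components of a disconnected vertex-transitive digraph can be permuted cyclically by an automorphism whose cycles all have the same length. So it is enough to work under the following hypothesis.

\begin{hypothesis}\label{hyp}
The digraph $\Gamma$ is connected and vertex-transitive, it has more than one vertex, and $G=\Aut(\Gamma)$ is elusive.
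\end{hypothesis}

Under Hypothesis~\ref{hyp}, $|G|$ is not a prime power, because a nontrivial central element of a transitive group is a derangement. Moreover, if $N$ is a nontrivial elementary abelian normal subgroup of $G$, then $N$ is the union of the proper subgroups $N_v$, and $N_v$ depends only on the $N$-orbit of $v$.

\subsection{Local actions}

A connected vertex-transitive digraph is strongly connected, since it is finite and its in-valency equals its out-valency. The next three lemmas are standard.

\begin{lemma}\label{lem:primes}
Let $\Sigma$ be a connected digraph, let $A\leq\Aut(\Sigma)$ be vertex-transitive and let $X\trianglelefteq A$. Then $|X_v|$ and $|X_v^{\Sigma(v)}|$ have the same prime divisors. If $A$ is elusive, then these are the prime divisors of $|X|$.
\end{lemma}

\begin{proof}
Let $g\in X_v$ have prime order $p$. A directed path from $v$ to a vertex moved by $g$ contains an arc $(u,w)$ such that $g$ fixes $u$ and moves $w$. Hence $p$ divides $|X_u^{\Sigma(u)}|=|X_v^{\Sigma(v)}|$. If $A$ is elusive, then every element of $X$ of prime order has a conjugate in $X_v$.
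\end{proof}

\begin{lemma}\label{lem:kernel}
Assume Hypothesis~\ref{hyp}, and let $N\leq X$ be normal subgroups of $G$. If $X_v$ and $N_v$ have the same orbits on $\Gamma(v)$, then $X_v$ fixes every $N$-orbit.
\end{lemma}

\begin{proof}
For every arc $(u,w)$ we have $X_u=N_uX_{uw}\leq NX_w$. By strong connectivity, the group $NX_u$ does not depend on $u$, and it fixes the $N$-orbit of $u$.
\end{proof}

\begin{lemma}\label{lem:k33}
Let $N$ be an abelian normal subgroup of a vertex-transitive group of automorphisms of a digraph $\Sigma$. If $|u^{N_v}|=3$ for some arc $(v,u)$, then $\Sigma$ contains $K_{3,3}$.
\end{lemma}

\begin{proof}
Since $|N_u|=|N_v|$, we also have $|v^{N_u}|=3$. If $x\in N_u$ and $y\in N_v$, then $(v^x,u^y)=(v,u)^{xy}$ is an arc. The sets $v^{N_u}$ and $u^{N_v}$ are disjoint as there are no loops.
\end{proof}

We use one result that depends on the classification of finite simple groups. It is a special case of the main theorem of \cite{GX}.

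\begin{theorem*}[Giudici \& Xu, 2007]
Let $\Gamma$ be a connected vertex-transitive graph and let $G=\Aut(\Gamma)$. If $G_v^{\Gamma(v)}$ is primitive, then $G$ contains a derangement of prime order.
\end{theorem*}

\subsection{Assembling derangements}

In this subsection we assume Hypothesis~\ref{hyp}, and $N$ is a nontrivial elementary abelian normal $p$-subgroup of $G$. The next lemma uses the fact that $G$ is the full automorphism group.

\begin{lemma}\label{lem:glue}
For each vertex $v$, let $n_v$ be an element of $N$ that depends only on the $N$-orbit of $v$. Assume that $n_un_v^{-1}\in N_uN_v$ whenever $u$ and $v$ are adjacent. Then $n_v\in N_v$ for some $v$.
\end{lemma}

\begin{proof}
The map $g\colon v\mapsto v^{n_v}$ acts on each $N$-orbit as an element of $N$, so it is a permutation with $g^p=1$. Let $u$ and $v$ be adjacent, and write $n_un_v^{-1}=xy$ with $x\in N_u$ and $y\in N_v$. The element $x^{-1}n_u=yn_v$ of $N$ agrees with $g$ on both $u$ and $v$. Hence $g\in G$, so $g$ fixes a vertex.
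\end{proof}

\begin{lemma}\label{lem:hyper}
Let $N=N^1\times\cdots\times N^k$, and assume that $N_v=\prod_i(N_v\cap N^i)$ for all $v$. Then $|N^i:N_v\cap N^i|\geq p^2$ for some $i$ and $v$. In particular, $|N:N_v|\geq p^2$.
\end{lemma}

\begin{proof}
Suppose not. For each $i$ and each subgroup $W\leq N^i$, choose $n(i,W)\in N^i$, lying outside $W$ if $W\neq N^i$. Put $n_v=\prod_i n(i,N_v\cap N^i)$. For any $u$, $v$ and $i$, the subgroups $N_u\cap N^i$ and $N_v\cap N^i$ are equal or generate $N^i$, so $n_un_v^{-1}\in N_uN_v$. However, $n_v\notin N_v$ for all $v$, because $N_v\neq N$. This contradicts Lemma~\ref{lem:glue}.
\end{proof}

\begin{proposition}\label{prop:cycle}
Let $N\leq X\trianglelefteq G$, and assume that $X$ normalises $N_v$. Then $\Gamma/X$ has valency at least $3$.
\end{proposition}

\begin{proof}
Note that $N_u$ depends only on the $X$-orbit of $u$. A group is not the union of two proper subgroups, so $X$ has $r\geq3$ orbits. For a contradiction, suppose that $\Gamma/X$ has valency at most $2$. Then it is a cycle, and we label the orbits consecutively as $\Omega_i$ for $i\in\Z$, with $\Omega_{i+r}=\Omega_i$.

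Write $N$ additively, let $W_i=N_u$ for $u\in\Omega_i$, and let $m=\dim N/W_i$. A \emph{section} is a sequence $s\in\prod_{i\in\Z}N/W_i$ such that $s(i)$ and $s(i+1)$ have the same image in $N/(W_i+W_{i+1})$ for all $i$. We will construct a section of period $r$ with no zero term, which contradicts Lemma~\ref{lem:glue}.

The $W_i$ cover $N$, so they are not all equal. Thus $\dim N/(W_i+W_{i+1})<m$ for at least one of any $r$ consecutive values of $i$. Let $\ell=(m+1)r-1$. The sections that vanish outside $[1,\ell]$ are the solutions of at most $(\ell+1)m-(m+1)=\ell m-1$ linear equations in $\ell m$ unknowns. Hence there is a nonzero section of finite support.

The \emph{span} of such a section is the smallest interval of integers containing its support. Let $k$ be the least size of a span, and let $J$ be the set of $j\in\Z$ such that $[j,j+k-1]$ is a span. Each $g\in G$ induces a symmetry of the cycle $\Gamma/X$, which lifts to maps $\sigma\colon i\mapsto\pm i+c$ with $W_i^g=W_{\sigma(i)}$. These maps carry spans to spans and act transitively on $\Z$. Therefore every integer lies in $[j,j+k-1]$ for some $j\in J$.

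The set $J$ is invariant under translation by $r$. For each $j\in J$, choose a section $s_j$ with span $[j,j+k-1]$, in such a way that $s_{j+r}(i+r)=s_j(i)$ for all $i$. Then $s=\sum_{j\in J}s_j$ is a section of period $r$.

Suppose that $s(i)=0$. Let $J_i=\{j\in J\mid j\leq i<j+k\}$, let $j_0$ be the least element of this nonempty set, and put $t=\sum_{j\in J_i}s_j$. Then $t(i)=s(i)=0$ and $t(j_0)=s_{j_0}(j_0)\neq0$, so $j_0<i$. As $t(i)=0$, replacing all the terms of $t$ beyond position $i$ by zero gives another section. It is nonzero and its span lies in $[j_0,i-1]$, which has fewer than $k$ elements. This contradicts the choice of $k$. Hence $s$ has no zero term, as required.
\end{proof}

\subsection{Cyclic coverings of vector spaces}

The following result does for the second layer of $G$ what Proposition~\ref{prop:cycle} does for the first. Here Lemma~\ref{lem:glue} is not available, and we exploit instead the fact that only the primes $2$ and $3$ occur.

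\begin{proposition}\label{prop:zeros}
Let $\{p,q\}=\{2,3\}$, let $U$ be a finite vector space over $\F_q$ and let $\rho\in\GL(U)$ have order divisible by no prime other than $2$ and $3$. Let $U_0$ be a subspace and write $U_j=U_0\rho^j$ for $j\in\Z$. Assume that
\[
\bigcup_jU_j=U,\qquad \bigcap_jU_j=0,\qquad \dim(U_0+U_1)=\dim U_0+1.
\]
Then $U_0+U_1=U$.
\end{proposition}

\begin{proof}
Suppose that $U_0+U_1\neq U$. Let $S$ be a minimal nonzero $\rho$-invariant subspace, and note that $S$ lies in no $U_j$. If $S\leq U_0+U_1$, then $U_0+S=U_0+U_1=U_1+S$. This proper subspace is then $\rho$-invariant, so it contains every $U_j$, which is impossible. Hence there is a linear map $\lambda\colon U\to\F_q$ that vanishes on $U_0+U_1$ but not on $S$.

Identify $S$ with a field $\F_q(\zeta)$ on which $\rho$ acts as multiplication by $\zeta$. The order of $\zeta$ is prime to $q$, so it equals $p^k$ for some $k\geq0$. For $e\in S$, consider the sequence
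\[
a_i=\lambda(e\zeta^i)\qquad(i\in\Z).
\]
If $e\in U_j$, then $a_{-j}=a_{1-j}=0$. Thus, for a contradiction, it suffices to find $e\in S$ whose sequence has no two consecutive zeros.

If $\dim S\leq2$, then any $e\neq0$ will do, since $e\zeta^i$ and $e\zeta^{i+1}$ span $S$. Now let $\dim S>2$. The order of $3$ modulo $2^k$ is $2^{k-2}$ for $k\geq3$, and the order of $2$ modulo $3^k$ is $2\cdot3^{k-1}$ for $k\geq1$. In both cases, $\dim S=2d$ where $d=p^k/(q^2-1)$. So $\omega=\zeta^d$ generates $\F_{q^2}^\times$, and $1,\zeta,\dots,\zeta^{d-1}$ is a basis of $S$ over $\F_{q^2}$.

Write $\lambda|_S=\Tr\circ\mu$, where $\mu\colon S\to\F_{q^2}$ is a nonzero $\F_{q^2}$-linear map and $\Tr$ is the trace from $\F_{q^2}$ to $\F_q$. The map $S\to\F_{q^2}^d$ given by $e\mapsto(\mu(e\zeta^c))_{0\leq c<d}$ is injective, and hence bijective. Fix $\theta\in\F_{q^2}^\times$ with $\Tr(\theta)=0$, and note that $\Tr(\theta\omega^n)=0$ if and only if $q+1$ divides $n$. Choose $e$ such that $\mu(e\zeta^c)=\theta\omega^{-\varepsilon(c)}$ for $0\leq c<d$, where $\varepsilon(c)\in\{0,1\}$ is the parity of $c$. Then, for $0\leq c<d$ and $n\in\Z$,
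\[
a_{c+dn}=0\iff n\equiv\varepsilon(c)\pmod{q+1}.
\]
Two consecutive zeros would force either $\varepsilon(c)\equiv\varepsilon(c+1)$ for some $c<d-1$, or $\varepsilon(d-1)+1\equiv0$, modulo $q+1$. Neither holds, since $q+1\geq3$.
\end{proof}

\section{Splitting the automorphism group}\label{s:split}

Each of the three cases will be reduced to the following situation.

\begin{proposition}\label{prop:split}
Assume Hypothesis~\ref{hyp}. Let $N$ be a minimal normal subgroup of $G$ that is a $3$-group, and let $K$ be the kernel of the action of $G$ on the set of $N$-orbits. Assume that
\begin{enumerate}
\item the nontrivial orbits of $N_v$ on $\Gamma(v)$ have size $3$ and are permuted transitively by $G_v$
\item $K_v$ and $N_v$ have the same orbits on $\Gamma(v)$
\item $|K|$ is even.
\end{enumerate}
Then $\Gamma$ contains $K_{3,3}$. Moreover, $K=V{:}Q$ and $G=V{:}H$, where $V\geq N$ is an elementary abelian $3$-group, $Q$ is an elementary abelian $2$-group, $C_V(Q)=1$ and $H=N_G(Q)$. In particular, $H/Q\cong G/K$.
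\end{proposition}

\begin{proof}
Call a nontrivial orbit of $N_v$ on $\Gamma(v)$ a \emph{triple}. Triples exist by Lemma~\ref{lem:primes}, so $\Gamma$ contains $K_{3,3}$ by Lemma~\ref{lem:k33}.

The group $K$ normalises every $N_u$. Hence, for each arc $(u,w)$, it acts by conjugation on the group $N_u/N_{uw}$, which has order $1$ or $3$. Let $V$ be the intersection of the kernels of all these actions. Then $N\leq V\trianglelefteq G$, and $K/V$ is an elementary abelian $2$-group.

If $w$ lies in a triple of $\Gamma(v)$, then an element of $K_v$ centralises $N_v/N_{vw}$ if and only if it induces an even permutation of that triple. So $V_v^{\Gamma(v)}$ is a $3$-group, and by Lemma~\ref{lem:primes} so is $V$. The minimality of $N$ now gives $N\leq Z(V)$. Since $V=NV_v$, all commutators and cubes in $V$ lie in $V_v$. They generate a normal subgroup of $G$ that fixes $v$, which must be trivial. Thus $V$ is elementary abelian.

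Let $Q$ be a Sylow $2$-subgroup of $K$, so $K=V{:}Q$. By (iii) and Lemma~\ref{lem:primes}, $K_v$ induces $S_3$ on some triple, and by (i) it does so on every triple. The subgroup $C=C_V(Q)=V\cap Z(K)$ is normal in $G$. If $C\neq1$, then Lemma~\ref{lem:primes} shows that $C_v$ acts nontrivially on some triple, which is impossible as $Z(S_3)=1$. So $C_V(Q)=1$.

By the Frattini argument, $G=KN_G(Q)=VH$. Finally, $V\cap H=C_V(Q)=1$, and so $K\cap H=Q$.
\end{proof}

We record two observations about this situation for later use.
\begin{enumerate}[(S1)]
\item The group $Q$ acts faithfully on $N$. For each arc $(u,w)$ with $|N_u:N_{uw}|=3$, some element of $Q$ inverts $N_u/N_{uw}$.
\item If an involution in $H/Q$ fixes no $N$-orbit, then its preimages in $H$ are derangements of order $4$.
\end{enumerate}
The first comes from the proof above. For the second, a preimage is a derangement whose square lies in $Q$, and it cannot have order $2$ as $G$ is elusive.

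\section{Proof of Theorems~\ref{thm:four} and~\ref{thm:structure}}\label{s:proofs}

Throughout this section we assume Hypothesis~\ref{hyp}. In each case, it will be clear that $G_v^{\Gamma(v)}$ is a $\{2,3\}$-group. By Lemma~\ref{lem:primes}, $G$ is then a $\{2,3\}$-group, so it is soluble by Burnside's theorem. As $|G|$ is not a prime power, $6$ divides $|G_v^{\Gamma(v)}|$.

We fix a minimal normal subgroup $N$ of $G$, which is an elementary abelian $p$-group, and we write $\{p,q\}=\{2,3\}$. By Lemma~\ref{lem:primes}, $N_v^{\Gamma(v)}$ is a nontrivial normal $p$-subgroup of $G_v^{\Gamma(v)}$. Let $K$ be the kernel of the action of $G$ on the $N$-orbits.

Let $R=O_p(G)$, noting that $N\leq Z(R)$. Let $E/R$ be a minimal normal subgroup of $G/R$, so $E/R$ is an elementary abelian $q$-group.

\subsection{Graphs of valency five}\label{ss:five}

Let $\Gamma$ be as in (a). A transitive group of degree $5$ is primitive, so $G_v^{\Gamma(v)}$ is intransitive by the theorem of Giudici and Xu. In particular, it is a $\{2,3\}$-group, and the notation above applies. Since $3$ divides its order, it has an orbit of size $3$ or $4$.

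If it has an orbit of size $4$, then it is $A_4$ or $S_4$, and $N_v$ is transitive on that orbit. But then $\Gamma/N$ has valency at most $2$, contrary to Proposition~\ref{prop:cycle}.

Therefore $G_v$ has a unique orbit $\Gamma_3(v)$ of size $3$ on $\Gamma(v)$. Let $\Gamma_2(v)=\Gamma(v)\setminus\Gamma_3(v)$. Paired suborbits have equal size, so $u\in\Gamma_i(v)$ if and only if $v\in\Gamma_i(u)$. A $3$-group acts trivially on $\Gamma_2(v)$, and a normal $2$-subgroup of $G_v$ acts trivially on $\Gamma_3(v)$. Hence $N_v$ is transitive on $\Gamma_p(v)$ and trivial on $\Gamma_q(v)$. In particular,
\begin{equation}\label{eq:same}
N_w=N_v\quad\text{for all } w\in\Gamma_q(v).
\end{equation}

\begin{lemma}\label{lem:second}
The group $E_v$ fixes $\Gamma_q(v)$ pointwise.
\end{lemma}

\begin{proof}
Suppose not. Then $E_v$ is transitive on $\Gamma_q(v)$, since $E_v\trianglelefteq G_v$ and $G_v$ is either trivial or primitive on this set. Each of $\Gamma_p(v)$ and $\Gamma_q(v)$ now lies in a single $E$-orbit, so $\Gamma/E$ has valency at most $2$. By Proposition~\ref{prop:cycle}, $E$ does not normalise $N_v$.

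Write $U=E/R$, and for each vertex $u$ write $U(u)=E_uR/R$. As $U$ is abelian, $U(u)$ depends only on the $E$-orbit of $u$. A Sylow $q$-subgroup of $E$ is elementary abelian and maps onto $U$, and each of its elements fixes a vertex. So $U=\bigcup_uU(u)$. If $u'\in\Gamma_p(u)$, then $E_u=N_uE_{uu'}$, so $U(u)\leq U(u')$ and hence $U(u)=U(u')$.

Fix $w\in\Gamma_q(v)$. By \eqref{eq:same}, the groups $R$, $E_v$ and $E_w$ all normalise $N_v$. Therefore
\begin{equation}\label{eq:proper}
U(v)U(w)\neq U.
\end{equation}

Choose $\rho\in G$ with $v^\rho\in\Gamma_p(w)$, and put $v_j=v^{\rho^j}$ and $w_j=w^{\rho^j}$ for $j\in\Z$. Then
\[
\Gamma_q(v_j)\subseteq w_j^E,\qquad \Gamma_q(w_j)\subseteq v_j^E,\qquad \Gamma_p(w_j)\subseteq v_{j+1}^E,\qquad \Gamma_p(v_j)\subseteq w_{j-1}^E.
\]
As $\Gamma$ is connected, every vertex lies in the $E$-orbit of some $v_j$ or $w_j$. Let $U_j=U(v_j)=U(v)^{\rho^j}$. Since $U(w_j)=U_{j+1}$, the subgroups $U(u)$ are exactly the subgroups $U_j$.

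We check the hypotheses of Proposition~\ref{prop:zeros}, with $\rho$ acting on $U$ by conjugation. The $U_j$ cover $U$. They are proper by \eqref{eq:proper}, so $U_0\neq U_1$. Their intersection is normal in $G/R$, so it is trivial by the minimality of $U$. Finally, $|U_0:U_0\cap U_1|$ divides $|E_v:E_{vw}|=q$. Proposition~\ref{prop:zeros} now gives $U_0U_1=U$, which contradicts \eqref{eq:proper}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:structure} in case {\rm(a)}]
If $q=3$, then $E_v^{\Gamma(v)}$ is a $2$-group by Lemma~\ref{lem:second}. This contradicts Lemma~\ref{lem:primes}, since $3$ divides $|E|$. Hence $p=3$ and $q=2$. Now $E_v$ and $N_v$ have the same orbits on $\Gamma(v)$, so $E_v\leq K$ by Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:primes}, $|E_v|$ is even, and so $|K|$ is even.

The graph $\Sigma=\Gamma/N$ has valency at least $3$ by Proposition~\ref{prop:cycle}. So it is cubic, and $\Gamma_3(v)$ and the two vertices of $\Gamma_2(v)$ lie in three different $N$-orbits. It follows that $K_v$ fixes $\Gamma_2(v)$ pointwise, and Proposition~\ref{prop:split} applies.

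The group $G/K$ acts faithfully and vertex-transitively on $\Sigma$. The stabiliser of the vertex $v^N$ fixes the neighbour containing $\Gamma_3(v)$, so it is a $2$-group by Lemma~\ref{lem:primes}. An element of $G$ of order $3$ fixes a vertex of $\Gamma$, so it lies in $K$, and hence in $V$. Therefore $H$ is a $2$-group, which completes the proof of Theorem~\ref{thm:structure}. A central involution of the transitive group $H/Q$ fixes no vertex of $\Sigma$, so (S2) proves Theorem~\ref{thm:four}.
\end{proof}

\subsection{Digraphs of out-valency four}

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:structure} in case {\rm(b)}]
Here $G_v^{\Gamma(v)}$ is a subgroup of $S_4$ of order divisible by $6$, so it is $S_3$, $A_4$ or $S_4$. In the last two cases, $N_v$ is transitive on $\Gamma(v)$. All arcs leaving a given $N$-orbit then end in a single $N$-orbit, which defines a permutation of the $N$-orbits. So $\Gamma/N$ has valency at most $2$, contrary to Proposition~\ref{prop:cycle}.

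Hence $G_v^{\Gamma(v)}=S_3$, with orbits of sizes $3$ and $1$, and $N_v^{\Gamma(v)}=C_3$. Thus $p=3$, and $G_v\leq K$ by Lemma~\ref{lem:kernel}. In particular, $|K|$ is even and Proposition~\ref{prop:split} applies. Every element of $G$ of order $3$ lies in a vertex stabiliser, and hence in $V$, so $H$ is a $2$-group. The group $H/Q$ is regular on the $N$-orbits, and it is nontrivial by Proposition~\ref{prop:cycle}. So (S2) applies to any of its involutions.
\end{proof}

\subsection{Arc-transitive graphs of valency nine}

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:structure} in case {\rm(c)}]
By the theorem of Giudici and Xu, the transitive group $G_v^{\Gamma(v)}$ is imprimitive. So it lies in $S_3\wr S_3$ and is a $\{2,3\}$-group.

The orbits of $N_v$ on $\Gamma(v)$ have a common size greater than $1$, so $p=3$. By Proposition~\ref{prop:cycle}, there are three such orbits, each of size $3$, and they lie in different $N$-orbits. Hence $\Sigma=\Gamma/N$ is cubic, and conditions (i) and (ii) of Proposition~\ref{prop:split} hold.

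The normal subgroup $E_v$ of $G_v$ permutes these three triples either trivially or transitively. In the second case some $3$-element of $E_v$ permutes them transitively. This element lies in $R$, so $R_v$ is transitive on $\Gamma(v)$ and $\Gamma/R$ has valency at most $1$. As $R$ centralises $N$, this contradicts Proposition~\ref{prop:cycle}. So $E_v$ fixes each triple, and $E_v\leq K$ by Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:primes}, $|E_v|$ is even. Proposition~\ref{prop:split} now proves Theorem~\ref{thm:structure}.

The group $H/Q$ acts faithfully and arc-transitively on $\Sigma$. Let $Y$ be a minimal normal subgroup of $H/Q$, and let $\alpha$ be a vertex of $\Sigma$. Then $Y_\alpha$ is either trivial or transitive on $\Sigma(\alpha)$.

Suppose that $Y$ is a $3$-group. An element of $Y$ of order $3$ lifts to an element of $H$ of order $3$, which fixes a vertex of $\Gamma$. So $Y_\alpha\neq1$, and $Y_\alpha$ is transitive on $\Sigma(\alpha)$ by Lemma~\ref{lem:primes}. By Lemma~\ref{lem:k33}, the connected cubic graph $\Sigma$ is $K_{3,3}$. Then $N$ is the union of at most six subgroups $N_u$, although each has index at least $9$ by Lemma~\ref{lem:hyper}. This is a contradiction.

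Therefore $Y$ is a $2$-group. So $Y_\alpha$ is trivial on $\Sigma(\alpha)$, and $Y_\alpha=1$ by Lemma~\ref{lem:primes}. Applying (S2) to an involution in $Y$ proves Theorem~\ref{thm:four}.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{s:order}

We return to case (a) and keep the notation of Section~\ref{ss:five}. The $2$-group $\overline H=H/Q$ acts faithfully and vertex-transitively on the cubic graph $\Sigma=\Gamma/N$. Write $2^a$ for the number of vertices of $\Sigma$ and $3^b=|N:N_v|$, so $\Gamma$ has $2^a3^b$ vertices.

The edges of $\Sigma$ that come from $\Gamma_2$ form disjoint cycles covering all the vertices, and we call these cycles \emph{rings}. They are permuted transitively by $\overline H$, so their common length is a power of $2$ and is at least $4$. By \eqref{eq:same}, $N_v$ depends only on the ring containing $v^N$. Thus $N$ is the union of at most $2^{a-2}$ subgroups of index $3^b$. They all contain the identity, so
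\begin{equation}\label{eq:count}
2^{a-2}>3^b.
\end{equation}
It remains to prove that $b\geq3$, for which we need the following lemma.

\begin{lemma}\label{lem:sign}
We have $|Q|>2$.
\end{lemma}

\begin{proof}
Suppose that $Q=\langle\tau\rangle$ has order $2$. By (S2), if an involution of $\overline H$ fixes no vertex of $\Sigma$, then its preimages in $H$ square to $\tau$. This applies to every central involution of $\overline H$.

We claim that a central involution $z$ of $\overline H$ stabilises no ring. Otherwise it stabilises every ring, so a preimage $h$ of $z$ normalises every $N_u$. For $w\in\Gamma_3(v)$, the element $h$ then acts on the group $N_v/N_{vw}$ of order $3$, and $h^2=\tau$ acts trivially. This contradicts (S1), and the claim follows.

Next we show that $\overline H$ has a normal subgroup $Y\cong C_2\times C_2$. If not, then $\overline H$ is cyclic, dihedral, semidihedral or generalised quaternion \cite[Theorem~5.4.10]{Gor}, so it has a cyclic subgroup of index at most $2$. The stabiliser of a ring has order at least $4$, so it contains the involution of this cyclic subgroup. That involution is central in $\overline H$, contrary to the claim.

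Let $z\in Y$ be a central involution of $\overline H$, and suppose that $Y_\alpha\neq1$ for some vertex $\alpha$ of $\Sigma$. By Lemma~\ref{lem:primes}, $Y_\alpha$ interchanges the two neighbours of $\alpha$ on its ring. If $\beta$ is one of them, then $Y_\alpha$ and $Y_\beta$ are distinct nontrivial subgroups that stabilise this ring. They generate $Y$, which again contradicts the claim. So $Y$ is semiregular on $\Sigma$. Its preimage $P$ in $H$ is therefore a noncyclic group of order $8$ with a unique involution, that is, $P\cong Q_8$.

Let $C=C_H(P)$, noting that $C\trianglelefteq H$ and $C\cap P=Q$. If $C\neq Q$, then $C/Q$ contains a central involution $z'$ of $\overline H$, and $z'\neq z$. Preimages of $z$ and $z'$ commute and both square to $\tau$. Their product thus has trivial square, although it is a preimage of the central involution $zz'$. This is a contradiction, so $C=Q$. Hence $\overline H$ embeds in $\Aut(Q_8)\cong S_4$, which gives $2^a\leq|\overline H|\leq8$. This contradicts \eqref{eq:count}.
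\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that $b\leq2$. Write $N=\prod_\chi N^\chi$, where $\chi$ runs over the homomorphisms $Q\to\{\pm1\}$ and $N^\chi$ is the corresponding eigenspace of $Q$. Each $N_u$ is $Q$-invariant, so it is the product of its intersections with the $N^\chi$.

By Lemma~\ref{lem:hyper}, we have $b=2$, and there are $v$ and $\chi$ such that $|N^\chi:N_v\cap N^\chi|=9$. Then $N_v$ contains every other eigenspace. Since $G$ is vertex-transitive and permutes the eigenspaces, each vertex $u$ likewise determines a unique $\chi(u)$ such that $N^{\chi(u)}\not\leq N_u$, and $N_u\cap N^{\chi(u)}$ has index $9$ in $N^{\chi(u)}$.

If $u$ and $w$ are adjacent and $\chi(u)\neq\chi(w)$, then $N^{\chi(u)}\leq N_w$ and $|N_w:N_{uw}|\geq9$. This is impossible, because the orbits of $N_w$ on $\Gamma(w)$ have size at most $3$. So $\chi(u)=\chi$ for all $u$. The other eigenspaces then fix every vertex, and hence $N=N^\chi$. Thus $Q$ acts on $N$ by scalars, and (S1) gives $|Q|\leq2$, contrary to Lemma~\ref{lem:sign}.

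Therefore $b\geq3$. By \eqref{eq:count} we have $a\geq7$, so $\Gamma$ has at least $2^7\cdot3^3=3456$ vertices.
\end{proof}

\end{document}
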